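\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\def\R{{\mathbb R}}
\def\E{\mathcal{E}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\LC{\mathcal{C}_n}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\Tr{\operatorname{Tr}}
\def\Ent{\operatorname{Ent}}

\begin{document}

\title{Uniqueness and sharp stability for a Monge-Amp\`ere equation for log concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Caglar, Kolesnikov and Werner proved, under a boundary condition, that a convex function $\psi$ is quadratic if its gradient transports the normalized density $e^{-\psi}$ to the normalized density $e^{-\psi^*}$. We show that a solution is quadratic exactly when the barycenters of the two densities are orthogonal, and we prove a stability theorem with no smoothness, symmetry or boundary assumptions. If a centered log concave function satisfies the equation up to an error $\eps$ in total variation, then it is within $C_n\eps\ln(2+1/\eps)$ of a Gaussian. This rate is optimal, logarithm included.
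\par\noindent
For convex bodies the rate is linear. This answers a question of Ivaki on centro-affine curvature, and gives stability with the optimal exponent for the $L_p$-affine isoperimetric and Blaschke-Santal\'o inequalities without symmetry.
\end{abstract}

\section{Introduction}

Several affine inequalities of convex geometry are statements of information theory about two measures, one attached to a convex body and the other to its polar. Werner \cite{Werner} identified the $L_p$-affine surface areas with R\'enyi divergences of the two cone measures. These measures coincide when the centro-affine curvature is constant, and by a theorem of Petty \cite{Petty} this singles out the ellipsoids.
\par\noindent
A parallel theory for log concave functions $\varphi=e^{-\psi}$ was built in \cite{AKSW, CFGLSW, CW}. The polar function is $\varphi^\circ=e^{-\psi^*}$, where $\psi^*$ is the Legendre transform, and the cone measures are replaced by probability measures $Q_\varphi$ and $P_\varphi$ associated with
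\begin{equation}\label{munu}
d\mu=\frac{e^{-\psi}}{\int e^{-\psi}}\,dx \qquad\text{and}\qquad d\nu=\frac{e^{-\psi^*}}{\int e^{-\psi^*}}\,dy .
\end{equation}
One has $P_\varphi=Q_\varphi$ exactly when $\nabla\psi$ transports $\mu$ to $\nu$. This is the weak form of the Monge-Amp\`ere equation
\begin{equation}\label{MA}
\det\nabla^2\psi=\frac{\int e^{-\psi^*}}{\int e^{-\psi}}\ e^{\la x,\nabla\psi\ra-2\psi}.
\end{equation}
The main theorem of Caglar, Kolesnikov and Werner \cite{CKW} says that a solution is quadratic if $\mu$ has logarithmic derivatives, that is, if $\varphi$ does not jump at the boundary of its support. Equation (\ref{MA}) also describes Lagrangian self-shrinkers in pseudo-Euclidean space. In that setting Ding and Xin \cite{DX}, after \cite{CCY, HW}, had shown that smooth convex solutions which are entire, or which tend to infinity at the boundary of their domain, are quadratic. These results concern exact solutions with a prescribed boundary behavior. We know of no stability estimate for (\ref{MA}) among log concave functions.
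\par\noindent
For convex bodies, Ivaki \cite[Question 2]{Ivaki} asked whether almost constant centro-affine curvature forces a body to be close to an ellipsoid. He proved this in the plane, and in higher dimensions for bodies with Santal\'o point $0$ that are already $C^3$-close to an ellipsoid. Stability of the affine isoperimetric and Blaschke-Santal\'o inequalities, with exponents depending on the dimension, is due to B\"or\"oczky \cite{Bor} and to Ball and B\"or\"oczky \cite{BB}. Recently B\"or\"oczky, Patsalos and Saroglou \cite{BPS} reached the optimal exponent $2$ in the volume distance for origin symmetric bodies.
\vskip 3mm
\noindent
Here we give an optimal quantitative form of the theorem of \cite{CKW}, valid for all log concave functions, and apply it to these problems.
\par\noindent
The boundary condition is not preserved under limits, so it has to be removed first. This is done in Section \ref{S:unique}. We show in Theorem \ref{T:unique} that for every solution of (\ref{MA}) the barycenters $b$ of $\mu$ and $b^*$ of $\nu$ satisfy
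$$\la b,b^*\ra\le 0,$$
with equality only if $\psi$ is quadratic. In particular all centered solutions are Gaussian. There are other solutions, which are not centered.
\par\noindent
Section \ref{S:stab} contains the main result, Theorem \ref{T:main}. Let $V=V(P_\varphi,Q_\varphi)$ be the total variation distance. For centered $\varphi$, and the Gaussian measure $\gamma_\varphi$ with the same mean and covariance as $\mu$, it gives
$$
\|\mu-\gamma_\varphi\|\le C_nV\ln\Big(2+\frac1V\Big),\qquad \int\varphi\int\varphi^\circ\ge(2\pi)^n(1-C_nV),
$$
and a linear bound for the squared Hellinger distance. All three rates are optimal in every dimension. The constant $C_n$ is not explicit, since one step of the proof uses compactness.
\par\noindent
In Section \ref{S:entropy} we convert the Pinsker term in the entropy inequality of \cite{CKW} into a distance to the Gaussians.
\par\noindent
Section \ref{S:appl} treats convex bodies. If $\A(K)$ is the relative volume distance from $K$ to the ellipsoids, and $V(K)$ is the total variation distance of the normalized cone measures, then
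$$\A(K)\le C_nV(K).$$
This answers Ivaki's question in all dimensions, under an $L^1$ hypothesis in place of a uniform one. It also yields quadratic stability of the $L_p$-affine isoperimetric inequalities and, for every convex body with Santal\'o point $0$, symmetric or not,
$$|K|\,|K^\circ|\le|B_2^n|^2\big(1-c_n\A(K)^2\big).$$

\section{The Monge-Amp\`ere equation without a boundary condition}\label{S:unique}

\subsection{Background on log concave functions}

Throughout, $c$, $C$ and the constants in $O(\cdot)$ are positive and depend only on $n$. We write $B_r$ for the closed Euclidean ball of radius $r$ about $0$, $\|\cdot\|$ for the total variation norm of a measure and for the Hilbert-Schmidt norm of a matrix, and $x\otimes y$ for the matrix $(x_iy_j)$.
\par\noindent
Let $\LC$ be the class of functions $\varphi=e^{-\psi}$ such that $\psi:\R^n\to\R\cup\{\infty\}$ is convex and lower semicontinuous, and $Z=\int e^{-\psi}$ and $Z^*=\int e^{-\psi^*}$ are positive and finite. For such a function the origin belongs to $\Omega_\psi=\mathrm{int}\{\psi<\infty\}$ and to $\Omega_{\psi^*}$, and $\varphi$, $\varphi^\circ$ decay exponentially. We define $\mu,\nu$ by (\ref{munu}) and denote their barycenters by $b,b^*$. We call $\varphi$ centered if $b=0$.
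\par\noindent
Let $q=\varphi/Z$. Let $N$ be the outer unit normal of $\partial\Omega_\psi$ and let $S$ be the measure $q\,d\mathcal H^{n-1}$ on $\partial\Omega_\psi$. Define $N^*$ and $S^*$ in the same way from $\psi^*$. These boundary measures were studied by Colesanti and Fragal\`a \cite{CF} and Rotem \cite{Rotem}. The function $q$ has bounded variation, with derivative $Dq=-\nabla\psi\,\mu-N\,S$, see \cite{Rotem}. By the coarea formula, $|Dq|=|\nabla\psi|\mu+S$ is the integral over $t>0$ of the surface measures of the convex sets $\{q\ge t\}$. Hence, if $q(x)\le me^{r-|x|}$ for $|x|>r$, then
\begin{equation}\label{coarea}
\int_{|x|>r}|x|^k\,d|Dq|\le C(n,k)\,m\,(1+r)^{k+n-1},\qquad k\ge0 .
\end{equation}
Indeed, only the levels $t\le m$ contribute, $\{q\ge t\}$ lies in the ball of radius $r+\ln(m/t)$, and surface area is monotone on convex sets. In particular, if $\xi$ is smooth and $\xi,\nabla\xi$ have polynomial growth, then
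\begin{equation}\label{IBP}
\int\nabla\xi\,d\mu=\int\xi\,\nabla\psi\,d\mu+\int\xi\,N\,dS .
\end{equation}
So $\mu$ has logarithmic derivatives if and only if $S=0$. This is the essential continuity of Cordero-Erausquin and Klartag \cite{CK}.

\subsection{Total variation for log concave functions}

It is convenient to place both measures on the graph of the subdifferential,
$$\Gamma=\{(x,y):\ y\in\partial\psi(x)\}=\{(x,y):\ \psi(x)+\psi^*(y)=\la x,y\ra\}.$$

\begin{defn}
Let $\varphi\in\LC$. Then $Q=Q_\varphi$ is the image of $\mu$ under $x\mapsto(x,\nabla\psi(x))$, $P=P_\varphi$ is the image of $\nu$ under $y\mapsto(\nabla\psi^*(y),y)$, and
$$V=V(\varphi)=\|P-Q\|\in[0,2].$$
\end{defn}
\noindent
Since $\psi^*$ is differentiable $\nu$-a.e., $P$ is the only measure on $\Gamma$ with second marginal $\nu$. Thus $V=0$ if and only if $\nabla\psi$ transports $\mu$ to $\nu$. To express $V$ by densities, let $\nabla^2\psi$ be the Alexandrov Hessian and put
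$$p=\frac1{Z^*}\,e^{\psi-\la x,\nabla\psi\ra}\det\nabla^2\psi\qquad\text{a.e. in }\Omega_\psi .$$
Over the set where $\psi$ is differentiable, $\Gamma$ is a graph which carries $Q$. On this set the first marginal of $P$ is $e^{-\psi^*(\nabla\psi)}/Z^*$ times the Monge-Amp\`ere measure of $\psi$, whose absolutely continuous part is $\det\nabla^2\psi\,dx$ \cite{McCann}. Therefore $P$ is the sum of $(p/q)\,Q$ and a measure singular to $Q$, and
\begin{equation}\label{Vdens}
V=\int|p-q|\,dx+1-\int p\,dx=2\int(q-p)_+\,dx .
\end{equation}
If $\nabla\psi$ is a diffeomorphism of $\Omega_\psi$ onto $\Omega_{\psi^*}$, then $V=\int|p-q|$, the quantity in the Pinsker inequalities of \cite{CKW}.

\subsection{Uniqueness}

In this notation the theorem of Caglar, Kolesnikov and Werner reads as follows.

\begin{theo}\cite{CKW}\label{T:CKW}
Let $\varphi=e^{-\psi}\in\LC$ satisfy $V(\varphi)=0$ and $S=0$. Then $\psi-\psi(0)$ is a positive definite quadratic form.
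\end{theo}
\noindent
Under these hypotheses $b^*=\int\nabla\psi\,d\mu=0$ by (\ref{IBP}). The next theorem shows that the barycenters alone decide the matter.

\begin{theo}\label{T:unique}
Let $\varphi=e^{-\psi}\in\LC$ satisfy $V(\varphi)=0$. Then $\la b,b^*\ra\le0$. Equality holds if and only if $\psi-\psi(0)$ is a positive definite quadratic form.
\end{theo}
\noindent
The proof rests on the monotonicity of $\Gamma$. For $(x,y),(x',y')\in\Gamma$ with $y,x'\neq0$, the inequality $\la x-x',y-y'\ra\ge0$ gives
\begin{equation}\label{mono}
\Big\la\frac y{|y|},\frac{x'}{|x'|}\Big\ra\le\frac{|x|}{|x'|}+\frac{|y'|}{|y|}+\frac{|x|\,|y'|}{|x'|\,|y|}.
\end{equation}
The following proposition allows us to use (\ref{mono}) at boundary points.

\begin{prop}\label{P:normal}
Let $x\in\partial\Omega_\psi$ with $\psi(x)<\infty$, and let $N$ be an outer unit normal at $x$. There are $(x_k,y_k)\in\Gamma$ with $x_k\to x$, $|y_k|\to\infty$ and $y_k/|y_k|\to N$.
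\end{prop}

\begin{proof}
Let $x_k$ minimize $z\mapsto\psi(z)+\frac k2|z-x|^2-k^2\la N,z-x\ra$. As $\la N,x_k-x\ra\le0$, comparison with $z=x$ gives $\frac k2|x_k-x|^2\le\psi(x)-\inf\psi$. The vector $y_k=k^2N-k(x_k-x)$ belongs to $\partial\psi(x_k)$ and has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:unique}]
By (\ref{mono}) and Proposition \ref{P:normal}, applied to $\psi$ and to $\psi^*$, we have $\la N(x),N^*(y)\ra\le0$ for $S\otimes S^*$-a.e.\ $(x,y)$. Formula (\ref{IBP}) and its analog for $\nu$, with constant and linear $\xi$, give for every $\varphi\in\LC$
\begin{gather}
\int y\,dQ+\int N\,dS=0=\int x\,dP+\int N^*\,dS^*,\label{first}\\
\int x\otimes y\,dQ+\int x\otimes N\,dS=\mathrm{Id}=\int x\otimes y\,dP+\int N^*\otimes y\,dS^*.\label{second}
\end{gather}
Now $P=Q$. By (\ref{first}), $b^*=-\int N\,dS$ and $b=-\int N^*dS^*$, so
$$\la b,b^*\ra=\iint\la N,N^*\ra\,dS\,dS^*\le0 .$$
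Suppose that equality holds. Then $\la N,N^*\ra=0$ almost everywhere. By (\ref{second}), the matrix $M=\int x\otimes N\,dS$ also equals $\int N^*\otimes y\,dS^*$. Multiplying the two expressions,
$$M^2=\iint\la N(x),N^*(y)\ra\,x\otimes y\ dS(x)\,dS^*(y)=0 .$$
A nilpotent matrix has trace zero, hence $\int\la x,N\ra\,dS=0$. But $\la x,N\ra>0$ on $\partial\Omega_\psi$, because $0\in\Omega_\psi$. So $S=0$ and Theorem \ref{T:CKW} applies. The converse is clear.
\end{proof}
\noindent
The inequality can be strict. The curves behind the next example are self-shrinkers in the Minkowski plane, which were classified by Halldorsson \cite{Hall}. The computation follows the one that Huang, Ou and Wang \cite{HOW} made for a related equation.

\begin{exam}\label{E:exotic}
Let $\psi$ be the solution of $\psi''=e^{x\psi'-2\psi}$, $\psi(0)=0$, $\psi'(0)=-1$, on its maximal interval $(x_-,x_+)$. The function $F=x\psi'-2\psi=\ln\psi''$ satisfies $F(0)=0$, $F'(0)=1$ and $F''=xe^FF'$. Hence $F'\ge1$, and $\psi$ is not quadratic. For $x<0$ we get $\psi''\le e^x$, so $x_-=-\infty$ and $\psi'$ has a limit $-a\in[-2,-1)$ there. For $x>0$ we get $\psi''\ge e^x$, and together with maximality this gives $\psi'\to\infty$ at $x_+$. Extend $\psi$ to a lower semicontinuous function which is infinite beyond $x_+$. Then $\psi'$ maps $\Omega_\psi$ diffeomorphically onto $\Omega_{\psi^*}=(-a,\infty)$, both intervals contain $0$, and $e^{-\psi}=e^{-\psi^*(\psi')}\psi''$. Thus $e^{-\psi}\in\mathcal C_1$ and $V=0$. Products give examples in every dimension.
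\end{exam}

\section{Stability for the Monge-Amp\`ere equation}\label{S:stab}

By Example \ref{E:exotic}, a stability estimate must involve the barycenter. We put
$$
\eps=\eps(\varphi)=V(\varphi)+\sup_{e\ne0}\frac{|\la b,e\ra|}{\big(\int\la x,e\ra^2d\mu\big)^{1/2}} .
$$
So $\eps=V$ for centered $\varphi$. Let $\gamma_\varphi$ be the centered Gaussian measure with covariance $\int x\otimes x\,d\mu$. We write $H^2$ for the squared Hellinger distance, which is $\int(\sqrt{f_1}-\sqrt{f_2})^2$ for densities $f_1,f_2$.

\begin{theo}\label{T:main}
There is $C=C(n)$ such that for every $\varphi\in\LC$,
\begin{eqnarray}
\|\mu-\gamma_\varphi\|&\le&C\,\eps\,\ln\Big(2+\frac1\eps\Big),\label{main1}\\
H^2(\mu,\gamma_\varphi)&\le&C\,\eps,\label{main2}\\
\int\varphi\int\varphi^\circ&\ge&(2\pi)^n\,(1-C\eps).\label{main3}
\end{eqnarray}
The right hand side of (\ref{main1}) is read as $0$ if $\eps=0$. For every $n$, none of the three rates can be improved as $\eps\to0$, even if $\varphi$ is centered and $\gamma_\varphi$ is replaced by the nearest Gaussian measure.
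\end{theo}
\noindent
As in the work of Bianchi and Egnell \cite{BE} on the Sobolev inequality, compactness reduces the theorem to a neighborhood of the extremals. There the linearization of (\ref{MA}) is $L+2$, where $L=\Delta-\la x,\nabla\ra$. The difficulty lies in the tails, where $\psi$ need not be close to a quadratic and may be infinite. We control them by a quantitative version of the proof of Theorem \ref{T:unique}. The proof is divided into five propositions.

\subsection{Reduction to a neighborhood of the Gaussian}

All quantities in Theorem \ref{T:main} are invariant under invertible linear changes of variable. We therefore assume that
\begin{equation}\label{position}
\int x\otimes x\,d\mu=\mathrm{Id}.
\end{equation}
Then $\eps=V+|b|$, and $\gamma_\varphi$ is the standard Gaussian measure $\gamma$, with density $g$. Put
$$\delta=\|\mu-\gamma\|+\|\nu-\gamma\| .$$

\begin{prop}\label{P:compact}
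For each $\delta_0>0$ there is $\eps_0=\eps_0(n,\delta_0)>0$ such that (\ref{position}) and $\eps\le\eps_0$ imply $\delta\le\delta_0$.
\end{prop}

\begin{proof}
Let $e^{-\psi_k}$ be probability densities satisfying (\ref{position}), with $\eps_k\to0$. The means tend to $0$ and the covariances to $\mathrm{Id}$. By the standard bounds for isotropic log concave densities (see \cite{BGVV}), for large $k$ we have $\psi_k\ge c|x|-C$ everywhere and $\psi_k\le C$ on $B_c$. By duality $\psi_k^*$ satisfies the same bounds. A subsequence of $\psi_k$ epi-converges to a convex function $\psi$, and then $\psi_k^*$ epi-converges to $\psi^*$. The convergence is pointwise off the boundaries of the limit domains and locally uniform inside them \cite[Theorems 7.6, 7.17, 11.34]{RW}. So the gradients converge a.e.\ in these domains.
\par\noindent
By dominated convergence, $\mu_k\to\mu$ and $\nu_k\to\nu$ in total variation and in all moments, and $Q_k\to Q$, $P_k\to P$ weakly. The limit belongs to $\LC$ and satisfies $P=Q$, $b=0$ and (\ref{position}). Theorem \ref{T:unique} gives $\mu=\nu=\gamma$. Thus every sequence with $\eps_k\to0$ has a subsequence with $\delta_k\to0$.
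\end{proof}
\noindent
The three inequalities are trivial if $\delta=0$ or if $\eps$ is bounded below. So from now on we assume that $\eps$ and $\delta>0$ are smaller than a suitable constant depending on $n$. We set
$$
R=\sqrt{2\ln(1/\delta)},\qquad \zeta=\eps+\delta R^{-3},\qquad B=B_{R+1},\qquad G=\Gamma\cap(B\times B),
$$
and $G^c=\Gamma\setminus G$. Thus $R$ is as large as we wish. Write
$$\rho=\frac{d\mu}{d\gamma}=e^{-u},\qquad \rho^*=\frac{d\nu}{d\gamma}=e^{-v},\qquad \ell=\ln\frac{ZZ^*}{(2\pi)^n}.$$
The function $u+|x|^2/2$ differs from $\psi$ by a constant. For $(x,y)\in\Gamma$ let $w=y-x$. The relations $\psi(x)+\psi^*(y)=\la x,y\ra$ and $\psi(y)\ge\psi(x)+\la y,y-x\ra$ become
\begin{equation}\label{graph}
u(x)+v(y)+\tfrac12|w|^2=\ell,\qquad u(y)\ge u(x)+\tfrac12|w|^2\qquad\text{on }\Gamma .
\end{equation}

\begin{prop}\label{P:point}
The following estimates hold, as do their analogs for $v$ and $\nu$.
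\par (i) $|u|\le e^{-cR}$ on $B_{R-2}$, and $u\ge-9$ on $B$.
\par (ii) $|Dq|(\R^n)\le C$ and $\int_{\R^n\setminus B}|x|^4\,(d\mu+d|Dq|)\le\delta e^{-R/2}$.
\par (iii) On $G$ we have $-9\le u(x)\le u(x)+\frac12|w|^2\le10$. In particular $|w|\le7$.
\par (iv) $Q(G^c)\le\zeta$ and $P(G^c)\le\zeta$.
\end{prop}

\begin{proof}
On $B_{R-1}$ we have $g\ge c\delta e^R$, so $\int_{B_{R-1}}|e^{-u}-1|\,dx\le Ce^{-R}$. Let $r=e^{-R/(2n+2)}$. The set of points of $B_{R-1}$ where $|u|>r$ has volume at most $Cr^{2n+1}$, which is less than $|B_r|/3$. So for each $x\in B_{R-2}$ there is $z\in B_r$ such that $|u|\le r$ at $x-z$, $x+z$ and $x+2z$. Since $u+|\cdot|^2/2$ is convex,
$$2u(x+z)-u(x+2z)-|z|^2\le u(x)\le\tfrac12\big(u(x+z)+u(x-z)+|z|^2\big).$$
Hence $|u(x)|\le4r$. Next we use convexity along a ray, and the values at the radii $R-3$ and $R-2$. For $|x|=R-2+t$ with $t\ge0$ we obtain
$$u(x)+\tfrac12|x|^2\ge\tfrac12(R-2)^2-1+t(R-3).$$
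For $t\le3$ this gives $u\ge-1-t-t^2/2\ge-9$, which proves (i). For $t\ge3$ it gives $q(x)\le C\delta e^{-R}e^{R+1-|x|}$. With (i), we also have $q\le Ce^{-|x|}$ everywhere. Now (ii) follows from (\ref{coarea}).
\par\noindent
Since $\psi(0)+\psi^*(0)\ge0$, we have $\ell\le u(0)+v(0)\le1$. So (iii) follows from (i) and (\ref{graph}). Finally, $Q(G^c)$ and $P(G^c)$ are at most $\mu(\R^n\setminus B)+\nu(\R^n\setminus B)+V\le\zeta$.
\end{proof}

\subsection{Estimates in the tails}

The set $G^c$ has small measure, but integration by parts weights it by $|\nabla\psi|$ and adds the boundary measure $S$. The next proposition bounds both contributions. It is the only step of the local analysis where the barycenter is used. Let
$$\omega_a(x)=(1+|x|/a)^3 .$$

\begin{prop}\label{P:flux}
We have
$$\int_{G^c}\omega_R(x)\,(R+|x|+|y|)\,dQ+\int\omega_R\,dS\le CR\zeta,$$
and the same inequality with $\omega_R(y)$, $P$, $S^*$ in place of $\omega_R(x)$, $Q$, $S$.
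\end{prop}

\begin{proof}
Let $\alpha=1/(12n)$ and $\Lambda=4/\alpha^2$. Define a measure $\Sigma$ on pairs $(x,\theta)\in B\times\mathbb S^{n-1}$ by
$$\int F\,d\Sigma=\int_{\{x\in B,\ |y|>\Lambda R\}}F\Big(x,\frac y{|y|}\Big)\,|y|\,dQ+\int_BF(x,N)\,dS .$$
Exchanging the roles of $x$ and $y$, define from $P$ and $S^*$ a measure $\Sigma^*$ on pairs $(y',\theta')\in B\times\mathbb S^{n-1}$. Let $s$ and $s^*$ be the total masses. Split $G^c$ into the three sets
\begin{equation}\label{split}
\{x\notin B\},\qquad\{x\in B,\ R+1<|y|\le\Lambda R\},\qquad\{x\in B,\ |y|>\Lambda R\}.
\end{equation}
Proposition \ref{P:point} (ii) controls the first set and the part of $S$ outside $B$, and (iv) controls the second set. It remains to show that $s+s^*\le CR\zeta$.
\vskip 2mm\noindent
{\bf Step 1.} Almost everywhere with respect to $\Sigma\otimes\Sigma^*$,
\begin{equation}\label{angles}
|x-R\theta|\le\alpha R,\qquad|y'-R\theta'|\le\alpha R,\qquad\la\theta,\theta'\ra\le\alpha .
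\end{equation}
Let $(x,y)\in\Gamma$, $x\in B$, $|y|>\Lambda R$ and $\theta=y/|y|$. By convexity and Proposition \ref{P:point} (i),
$$|y|\,\big(R-2-\la\theta,x\ra\big)\le\psi\big((R-2)\theta\big)-\psi(x)\le R^2 .$$
So $\la\theta,x\ra\ge R-2-R/\Lambda$. This also holds for $x\in\partial\Omega_\psi$ and $\theta=N(x)$, since $\psi$ is finite on $B_{R-2}$. In both cases
$$|x-R\theta|^2\le6R+1+2R^2/\Lambda\le\alpha^2R^2 .$$
The second inequality in (\ref{angles}) is proved in the same way. By (\ref{mono}), together with Proposition \ref{P:normal} at boundary points, $\la\theta,\theta'\ra\le4/\Lambda+4/\Lambda^2\le\alpha$.
\vskip 2mm\noindent
{\bf Step 2.} Let $A=\int\theta\otimes\theta\,d\Sigma$ and $A^*=\int\theta'\otimes\theta'\,d\Sigma^*$. Then, with $E=CR\zeta$,
\begin{equation}\label{balance}
\Big|\int\theta'\,d\Sigma^*\Big|\le E,\qquad\|A-A^*\|\le\alpha(s+s^*)+E .
\end{equation}
Indeed, by the splitting (\ref{split}) and its analog for $P$, the identities (\ref{first}) and (\ref{second}) read
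\begin{align*}
0&=\int_Gx\,dP+\int\theta'\,d\Sigma^*+O(R\zeta),\\
\int_Gx\otimes y\,dQ+\int x\otimes\theta\,d\Sigma&=\int_Gx\otimes y\,dP+\int\theta'\otimes y'\,d\Sigma^*+O(R^2\zeta).
\end{align*}
In the first line, $\int_Gx\,dP=\int_Gx\,dQ+O(RV)=b+O(R\zeta)$, and $|b|\le\zeta$. In the second line the two integrals over $G$ differ by $O(R^2V)$. We divide this line by $R$ and use (\ref{angles}). This proves (\ref{balance}).
\vskip 2mm\noindent
{\bf Step 3.} For $-1\le t\le\alpha$ one has $t^2\le2\alpha-t$. Hence, by (\ref{angles}) and (\ref{balance}),
$$\Tr(AA^*)=\iint\la\theta,\theta'\ra^2\,d\Sigma\,d\Sigma^*\le2\alpha ss^*+sE .$$
As $\Tr A=s$ and $\Tr A^*=s^*$,
\begin{align*}
\frac{(s+s^*)^2}{2n}&\le\|A\|^2+\|A^*\|^2=\|A-A^*\|^2+2\Tr(AA^*)\\
&\le3\alpha(s+s^*)^2+2E^2+2(s+s^*)E .
\end{align*}
Since $3\alpha=1/(4n)$, it follows that $s+s^*\le CE$.
\end{proof}
\noindent
We can now bound the quantities that are of second order in $u$ and $v$. Let
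$$\Phi(t)=\frac{(t-1)^2}{t+1},\qquad\eta=\int\big(\Phi(\rho)+\Phi(\rho^*)\big)\,d\gamma,\qquad J=\int_G|w|^2\,d(P+Q).$$

\begin{prop}\label{P:energy}
We have $\eta+J+|\ell|\le C\zeta$.
\end{prop}

\begin{proof}
Let $\chi(t)=\max(-10,\min(t,10))$, with $\chi(\infty)=10$. By (\ref{graph}) and Proposition \ref{P:point} (iii), the function $\chi(u(y))-\chi(u(x))$ is nonnegative on $\Gamma$ and at least $|w|^2/2$ on $G$. Therefore
$$\frac12\int_G|w|^2dQ\le10V+\int\chi(u)\,(\rho^*-\rho)\,d\gamma .$$
Let $\sigma=|\rho-1|/(\rho+1)=|\tanh(u/2)|\le1$. Then $|\chi(u)|\le C\sigma$ and $\sigma^2\le\sigma|\rho-1|=\Phi(\rho)$. Distinguishing the cases $\rho^*\le2$ and $\rho^*>2$, we also get $\sigma|\rho^*-1|\le\sigma^2+3\Phi(\rho^*)$. As $w$ is bounded on $G$, we conclude that
\begin{equation}\label{J}
J\le C(\eps+\eta).
\end{equation}
For an estimate in the other direction, note that $\Phi'(t)=(t-1)(t+3)/(t+1)^2$, so $|\Phi'|\le3$ and $t\Phi'(t)^2\le9\Phi(t)$. By the chain rule for functions of bounded variation \cite[Theorem 3.96]{AFP}, the function $F=\Phi(\rho)$ satisfies
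$$g\,|DF|\le|\Phi'(\rho)|\,|\nabla\psi-x|\,\mu+3S .$$
We integrate by parts, using $\mathrm{div}(xg)=(n-|x|^2)g$ and $0\le F\le1+\rho$, and obtain
$$\int(|x|^2-n)F\,d\gamma\le\int|x|\,|\Phi'(\rho(x))|\,|w|\,dQ+3\int|x|\,dS\le CR\sqrt{\eta J}+CR^2\zeta .$$
In the last step we used the Cauchy-Schwarz inequality on $G$, and Proposition \ref{P:flux} with $|x|\le R\,\omega_R(x)$ for the remaining terms. With (\ref{J}) this gives
$$\int_{|x|>R/2}F\,d\gamma\le\frac{C\eta}R+C\zeta .$$
By Proposition \ref{P:point} (i), $\int_{|x|\le R/2}F\,d\gamma\le Ce^{-cR}\delta\le\zeta$. The same bounds hold for $\Phi(\rho^*)$. Thus $\eta\le C\eta/R+C\zeta$. Since $R$ is large, $\eta\le C\zeta$, and then $J\le C\zeta$ by (\ref{J}).
\par\noindent
Finally we integrate the first relation of (\ref{graph}) over $G$ with respect to $Q$. By Proposition \ref{P:point} (iii) and (iv),
$$\ell\,Q(G)=\int\chi(u)\,d\mu+\int\chi(v)\,d\nu+O(\zeta).$$
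The function $t\chi(-\ln t)+t-1$ vanishes to second order at $t=1$ and is $O(1+t)$, so it is $O(\Phi(t))$. Hence $\int\chi(u)\,d\mu=\int(\rho\chi(u)+\rho-1)\,d\gamma=O(\eta)$, and likewise for $v$. As $Q(G)\ge1/2$, we get $|\ell|\le C\zeta$.
\end{proof}

\subsection{The linearized equation}

We now use Stein's method, in the semigroup form of Barbour \cite{Barbour} and G\"otze \cite{Gotze}, for the two operators $L$ and $L+2$. For $3\le a\le R$, let $\F_a$ be the set of smooth functions $f$ on $\R^n$ with
$$|f|\le a^2\omega_a,\qquad|\nabla f|\le a\,\omega_a,\qquad\|\nabla^2f\|\le R^2\omega_a,$$
and put
$$\Theta_a=\sup_{f\in\F_a}\left(\Big|\int Lf\,d(\mu+\nu)\Big|+\Big|\int(L+2)f\,d(\mu-\nu)\Big|\right).$$
We will take $a=R$ for functions and $a=3$ for convex bodies.

\begin{prop}\label{P:stein}
For $3\le a\le R$ we have $\delta\le C\,\Theta_a$.
\end{prop}

\begin{proof}
Let $T_t$ be the Ornstein-Uhlenbeck semigroup, with generator $L$. Let $\tilde h$ be continuous with $|\tilde h|\le1$. By Mehler's formula,
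\begin{equation}\label{mehler}
|\nabla^jT_t\tilde h|\le C(e^{2t}-1)^{-j/2},\qquad j=1,2,3 .
\end{equation}
Put $\tau=\delta^4=e^{-2R^2}$ and $h=T_\tau\tilde h$. By (\ref{IBP}) and Proposition \ref{P:point} (ii), $|\int LT_t\tilde h\,d\mu|\le Ct^{-1/2}$. So $|\int(h-\tilde h)\,d\mu|\le C\delta^2$. The same holds for $\nu$, and $\int(h-\tilde h)\,d\gamma=0$.
\par\noindent
Write $h=h_0+h_1+h_2+k$, where $h_j$ is the projection of $h$ in $L^2(\gamma)$ onto the Hermite polynomials of degree $j$. The coefficients of $h_0,h_1,h_2$ are bounded by $C$. For $t\ge1$ we have $|\nabla^3T_tk|=|\nabla^3T_th|\le Ce^{-3t}$. Moreover $T_tk$ and its first and second derivatives have $\gamma$-mean zero. Integrating three times,
\begin{equation}\label{decay}
|\nabla^jT_tk(x)|\le Ce^{-3t}(1+|x|)^{3-j},\qquad j=0,1,2,\quad t\ge1 .
\end{equation}
Define
$$f_1=-\int_0^\infty(T_th-h_0)\,dt,\qquad f_2=h_1-(\ln a)\,h_2-\int_0^\infty e^{2t}\,T_tk\,dt .$$
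Then $Lf_1=h-h_0$ and $(L+2)f_2=h-h_0-h_2$.
\par\noindent
We claim that $f_1,f_2,h_2\in C\F_a$. For $h_2$ this is clear. By (\ref{mehler}), $|\nabla f_1|\le C$ and $\|\nabla^2f_1\|\le C\ln(1/\tau)\le CR^2$. Also $|f_1|\le C(1+|x|)$, as $f_1$ has $\gamma$-mean zero. For $f_2$ we write
$$f_2=h_1-\int_0^{\ln a}e^{2t}\big(T_th-h_0-e^{-t}h_1\big)\,dt-\int_{\ln a}^\infty e^{2t}\,T_tk\,dt .$$
By (\ref{mehler}), the first integral is bounded by $C(a^2+a|x|)$, its gradient by $Ca$, and its Hessian by $C\ln(a/\tau)\le CR^2$. By (\ref{decay}), the derivatives of order $j\le2$ of the second integral are bounded by $Ca^{-1}(1+|x|)^{3-j}\le Ca^{2-j}\omega_a$. This proves the claim.
\par\noindent
By (\ref{position}), $\int h_2\,d\mu=0$. Hence $\int h_2\,d(\mu-\nu)=\frac12\int Lh_2\,d(\mu+\nu)=O(\Theta_a)$. Using $f_1$ and $f_2$, we get
$$\int h\,d(\mu+\nu-2\gamma)=O(\Theta_a),\qquad\int h\,d(\mu-\nu)=O(\Theta_a).$$
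We add and subtract these relations and take the supremum over $\tilde h$. This gives $\delta\le C\Theta_a+C\delta^2$, and the last term is absorbed since $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $f\in\F_R$ and $I=\int_G\la\nabla f(x),w\ra\,dQ$. By (\ref{IBP}), its analog for $\nu$, and Proposition \ref{P:flux},
\begin{align}
\int Lf\,d\mu&=\int_G\la\nabla f(x),w\ra\,dQ+O(R^2\zeta),\nonumber\\
\int Lf\,d\nu&=-\int_G\la\nabla f(y),w\ra\,dP+O(R^2\zeta),\label{three}\\
\int f\,d(\nu-\mu)&=\int_Gf(y)\,dP-\int_Gf(x)\,dQ+O(R^2\zeta).\nonumber
\end{align}
On $B$, the function $f$ and its first two derivatives are $O(R^2)$, and $|w|\le7$ on $G$. So replacing $P$ by $Q$ costs $O(R^2V)$, and Taylor expansion at $x$ costs $O(R^2J)$. By Proposition \ref{P:energy}, the three lines are therefore $I$, $-I$ and $I$, up to $O(R^2\zeta)$. The term $I$ cancels both in $\int Lf\,d(\mu+\nu)$ and in $\int(L+2)f\,d(\mu-\nu)$. Thus $\Theta_R\le CR^2\zeta$, and by Proposition \ref{P:stein},
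$$\delta\le CR^2\eps+C\delta/R .$$
As $R$ is large, $\delta\le CR^2\eps=2C\eps\ln(1/\delta)$. If $\delta\ge\eps$ this gives (\ref{main1}), and if $\delta<\eps$ then (\ref{main1}) is obvious. It also follows that $\zeta\le C\eps$. Since $(\sqrt t-1)^2\le\Phi(t)$ and $e^\ell\ge1+\ell$, Proposition \ref{P:energy} yields (\ref{main2}) and (\ref{main3}).
\par\noindent
Optimality is shown for $n=1$ in the two examples below. Multiplying by a standard Gaussian in the other variables changes neither $\eps$ nor $ZZ^*/(2\pi)^n$, and passing to a marginal does not increase the two distances. So the examples cover every $n$.
\end{proof}

\begin{exam}
The logarithm in (\ref{main1}) is necessary. Let $U$ be the odd solution of $(L+2)U=0$ on $\R$ with $U'(0)=-1$. Differentiating the equation twice gives $U'''=e^{x^2/2}$. So $U\sim x^{-3}e^{x^2/2}$ and $U'\sim x^{-2}e^{x^2/2}$ at infinity. For large $r$ take an even smooth cut-off $0\le\xi_r\le1$, equal to $1$ for $|x|\le r$ and to $0$ for $|x|\ge r+1/r$, with $|\xi_r'|\le Cr$ and $|\xi_r''|\le Cr^2$. Then $U_r=\xi_rU$ satisfies
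$$\int|(L+2)U_r|\,d\gamma=\int|U\,L\xi_r+2\xi_r'U'|\,d\gamma\le Cr^{-2}.$$
The number $m_r=\int xU_r\,d\gamma=\int x\,(L+2)U_r\,d\gamma$ is thus $O(1/r)$. Hence $\int xU\,d\gamma=0$, and $m_r=-\int x(1-\xi_r)U\,d\gamma\sim-c/r$. So there is $\lambda$, tending to $-1$ as $r\to\infty$, such that $W=\lambda U_r+(1-\lambda)U_{2r}$ has $\int xW\,d\gamma=0$. The function $W$ is odd, equals $U$ on $[-1,1]$, is bounded in $L^1(\gamma)$, and has $C^2$-norm at most $e^{Cr^2}$.
\par\noindent
Let $\psi=x^2/2+tW$ with $t=e^{-C_1r^2}$. If the constant $C_1$ is large enough, then $\psi$ is convex, $b=O(t^{3/2})$, and
$$e^{2\psi-x\psi'}\psi''=1+t(L+2)W+O(t^{3/2}).$$
Therefore $V\le Ct/r^2$. Translating $\varphi$ by $-b$ centers it and changes $V$ by $O(t^{3/2})$, since this only multiplies $\varphi^\circ$ by $e^{by}$. So the centered function has
$$\eps\ln(2+1/\eps)\le Ctr^{-2}\ln(r^2/t)\le Ct .$$
On the other hand, fix a bounded function $h$ supported in $[-1,1]$ which is orthogonal in $L^2(\gamma)$ to $1,x,x^2$ but not to $U$. Then $|\int h\,d\mu|\ge ct$ and $\|\mu-\gamma\|\le Ct$. A Gaussian measure $\gamma'$ with $\|\mu-\gamma'\|\le t$ has mean $O(t)$ and variance $1+O(t)$, so $\int h\,d\gamma'=O(t^2)$. Thus $\mu$ and its translates are at distance at least $ct$ from every Gaussian measure.
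\end{exam}

\begin{exam}
Let $\psi=x^2/2$ on $[-r,r]$ and $\psi=\infty$ elsewhere, and let $m=\gamma(|x|>r)$. For $|y|>r$ we have $\psi^*(y)=r|y|-r^2/2$. Hence $Z=\sqrt{2\pi}(1-m)$ and $Z^*=\sqrt{2\pi}(1+o(m))$ as $r\to\infty$. By (\ref{Vdens}), $\eps=2(1-Z/Z^*)\sim2m$, while $1-ZZ^*/(2\pi)\sim m$. A Gaussian measure $\gamma'$ with $H^2(\mu,\gamma')\le m$ has mean $O(\sqrt m)$ and variance $1+O(\sqrt m)$, so $H^2(\mu,\gamma')\ge\gamma'(|x|>r)\sim m$. Thus (\ref{main2}) and (\ref{main3}) are of optimal order.
\end{exam}

\section{Entropy inequalities}\label{S:entropy}

For a probability density $\varphi$ let $\Ent(\varphi)=\int\varphi\ln\varphi$, so that $\Ent(g)=-\frac n2\ln(2\pi e)$. In \cite{CKW}, Pinsker's inequality was used to add the term $\frac12V^2$ to an entropy inequality of \cite{CW}. By Theorem \ref{T:main}, this term controls the distance to the Gaussians.

\begin{cor}\label{C:entropy}
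Let $\varphi=e^{-\psi}\in\LC$ be a centered probability density and let $d=\|\mu-\gamma_\varphi\|$. Then
$$\int_{\Omega_\psi}\ln\big(\det\nabla^2\psi\big)\,e^{-\psi}dx\le2\big[\Ent(\varphi)-\Ent(g)\big]+\ln\frac{\int e^{-\psi^*}}{(2\pi)^n}-\frac{c\,d^2}{\ln^2(2+1/d)} .$$
\end{cor}

\begin{proof}
We may assume that $p>0$ a.e.\ in $\Omega_\psi$, since otherwise the left hand side is $-\infty$. By Pinsker's inequality,
$$\tfrac12V^2\le\int q\ln\frac qp\,dx=2\Ent(\varphi)+\int\la x,\nabla\psi\ra\,d\mu+\ln Z^*-\int\ln\det\nabla^2\psi\,d\mu .$$
By (\ref{second}), $\int\la x,\nabla\psi\ra\,d\mu\le n=-2\Ent(g)-n\ln(2\pi)$. Next, (\ref{main1}) implies $d\le C\sqrt V$, so $\ln(2+1/V)\le C\ln(2+1/d)$. Using (\ref{main1}) again, $V\ge c\,d/\ln(2+1/d)$.
\end{proof}
\noindent
{\bf Remark.} The term $\ln(Z^*/(2\pi)^n)$ is nonpositive by the functional Blaschke-Santal\'o inequality \cite{AKM}. Omitting it gives a stability version of the reverse log-Sobolev inequality of \cite{AKSW}. The earlier stability estimates of \cite{CWstab} rest on the deficit in the volume product, and their exponents depend on $n$.

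\section{Applications}\label{S:appl}

Let $n\ge2$ and let $K\subset\R^n$ be a convex body with $0$ in its interior. Let $\mu_K$, $N_K$ and $\kappa_K$ be the surface measure, the outer unit normal and the generalized Gauss curvature of $\partial K$. We use the normalized densities
$$q_K=\frac{\la x,N_K\ra}{n|K|},\qquad p_K=\frac{\kappa_K}{n|K^\circ|\,\la x,N_K\ra^n}$$
of \cite{Werner}. The ratio $p_K/q_K$ is a constant multiple of the centro-affine curvature $\kappa_K/\la x,N_K\ra^{n+1}$. Put
$$V(K)=2\int_{\partial K}(q_K-p_K)_+\,d\mu_K,\qquad\A(K)=\inf_\E\frac{|K\triangle\E|}{|K|},$$
where $\E$ runs over all ellipsoids.
\par\noindent
For $\psi=\|\cdot\|_K^2/2$ and $\varphi_K=e^{-\psi}$ we have $\psi^*=\|\cdot\|_{K^\circ}^2/2$ and $Z/Z^*=|K|/|K^\circ|$. The function $\det\nabla^2\psi$ is $0$-homogeneous and equals the centro-affine curvature a.e.\ on $\partial K$ \cite{CFGLSW}. Hence $\int p_K\,d\mu_K=\int p\,dx\le1$ and, by (\ref{Vdens}), $V(K)=V(\varphi_K)$. If $K$ is $C^2_+$, then $V(K)=\int|p_K-q_K|\,d\mu_K$.
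\par\noindent
Thanks to homogeneity, neither the centering nor the logarithm is needed here.

\begin{theo}\label{T:bodies}
For every convex body $K\subset\R^n$ with $0$ in its interior there is an origin symmetric ellipsoid $\E$ such that
$$|K\triangle\E|\le C\,V(K)\,|K| .$$
\end{theo}

\begin{proof}
We work with $\varphi_K$, for which $S=S^*=0$. The set $\Gamma$ is a cone, and $r=\|x\|_K=\|y\|_{K^\circ}$ on it. Each of $P$ and $Q$ is the product of a probability measure on $\Gamma\cap\{r=1\}$ and the same radial law $c\,r^{n-1}e^{-r^2/2}dr$. Therefore, with $J_0=\int|w|^2dQ$,
\begin{equation}\label{hom}
\int(1+r)^4\,d|P-Q|\le CV,\qquad\int(1+r)^3|w|^2\,dQ\le CJ_0 .
\end{equation}
Let $e\ne0$, and let the maximum $m$ of $|\la\cdot,e\ra|$ over $K$ be attained at $z$. By (\ref{first}), $b=\int x\,d(Q-P)$, so $|\la b,e\ra|\le CmV$. The subset $\frac34z+\frac14K$ of $K$ has $\mu$-measure at least $c$, and $|\la x,e\ra|\ge m/2$ on it. So $\int\la x,e\ra^2d\mu\ge cm^2$. This shows that $\eps\le CV$.
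\par\noindent
We may assume (\ref{position}) and that $V$ is small. If $\delta=0$, then $K=B_2^n$. Otherwise the propositions of Section \ref{S:stab} apply. We have
$$u(x)=u(0)+\tfrac12\big(\|x\|_K^2-|x|^2\big).$$
So Proposition \ref{P:point} (i) gives $|u|\le Ce^{-cR}(1+|x|^2)$ on $\R^n$ and $\frac12B_2^n\subset K\subset2B_2^n$. In particular $|x|,|y|\le2r$ on $\Gamma$. By (\ref{graph}), (\ref{hom}) and Proposition \ref{P:point} (ii),
$$\tfrac12J_0\le\int u(y)\,d(Q-P)+\int u\,d(\nu-\mu)\le Ce^{-cR}(V+R^2\delta).$$
Hence $R^2J_0\le V+\delta/R$.
\par\noindent
Let $f\in\F_3$. The identities (\ref{three}) hold with $\Gamma$ in place of $G$ and without error terms. By (\ref{hom}), replacing $P$ by $Q$ in them costs $O(V)$, and Taylor expansion at $x$ costs $O(R^2J_0)$. The same cancellation as before gives $\Theta_3\le C(V+\delta/R)$. By Proposition \ref{P:stein}, $\delta\le CV$.
\par\noindent
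Finally, $\int_{B_1}|u|\,dx\le C\delta$ and $u(x)-u(x/2)=\frac38(\|x\|_K^2-|x|^2)$. Thus $\int_{\mathbb S^{n-1}}\big|\|\theta\|_K^2-1\big|\,d\theta\le C\delta$, and in polar coordinates $|K\triangle B_2^n|\le C\delta\le CV$.
\end{proof}
\noindent
{\bf Remark.} Let $K$ be $C^2_+$, and suppose that the maximum of its centro-affine curvature is at most $1+t$ times the minimum. Then $p_K\ge q_K/(1+t)$, so $V(K)\le2t$ and $\A(K)\le Ct$. A convex body at small Hausdorff distance $h$ from $B_2^n$ differs from it in volume by at least $ch^{(n+1)/2}$. So the Banach-Mazur distance from $K$ to the ball is at most $1+Ct^{2/(n+1)}$. This answers \cite[Question 2]{Ivaki}.
\vskip 2mm
\noindent
For $p>-n$ and $\lambda=\frac p{n+p}$, the $L_p$-affine surface area is
\begin{equation}\label{asp}
as_p(K)=\int_{\partial K}\frac{\kappa_K^\lambda\ d\mu_K}{\la x,N_K\ra^{(n+1)\lambda-1}}=n|K|^{1-\lambda}|K^\circ|^\lambda\int_{\partial K}\Big(\frac{p_K}{q_K}\Big)^\lambda q_K\,d\mu_K .
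\end{equation}
The next corollary sharpens the $L_p$-affine isoperimetric inequalities of Lutwak \cite{Lutwak} and of Werner and Ye \cite{WY}, and the Blaschke-Santal\'o inequality. For origin symmetric $K$, part (ii) and the case $p=1$ of part (i) were proved in \cite{BPS} by a different method and with explicit constants.

\begin{cor}\label{C:BS}
Let $K\subset\R^n$ be a convex body.
\par (i) Suppose that $K$ or $K^\circ$ has centroid $0$. If $p>0$, then
$$\frac{as_p(K)}{as_p(B_2^n)}\le\left(\frac{|K|}{|B_2^n|}\right)^{\frac{n-p}{n+p}}\left(1-\frac{c\,p}{(n+p)^2}\,\A(K)^2\right).$$
For $-n<p<0$ the opposite inequality holds.
\par (ii) If $K$ has Santal\'o point $0$, then
$$|K|\,|K^\circ|\le|B_2^n|^2\big(1-c\,\A(K)^2\big).$$
\end{cor}

\begin{proof}
(i) For $0<\lambda<1$ and $t\ge0$, Taylor's formula gives
$$t^\lambda\le1+\lambda(t-1)-\tfrac12\lambda(1-\lambda)(1-t)_+^2 .$$
We put $t=p_K/q_K$ and integrate against $q_K\,d\mu_K$. The integral of $t$ is at most $1$, and the integral of $(1-t)_+^2$ is at least $V(K)^2/4$. So the last integral in (\ref{asp}) is at most $1-\lambda(1-\lambda)V(K)^2/8$. It remains to use Theorem \ref{T:bodies} and the Blaschke-Santal\'o inequality, in the form $|K^\circ|^\lambda\le(|B_2^n|^2/|K|)^\lambda$. For $\lambda<0$, the Taylor bound, the resulting bound for the integral, and the bound for $|K^\circ|^\lambda$ all change direction.
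\vskip 2mm\noindent
(ii) We follow the classical passage through the curvature image, see \cite{Petty}. Let $h_K$ be the support function. As the Santal\'o point is $0$, we have $\int_{\mathbb S^{n-1}}\theta\,h_K^{-n-1}d\theta=0$. By Minkowski's existence theorem there is a convex body $M$ whose surface area measure has the density $f_M=h_K^{-n-1}$. We translate $M$ to have centroid $0$. Since $as_1(M)=\int f_M^{n/(n+1)}d\theta$ \cite{Hug}, we have
$$as_1(M)=\int h_Kf_M\,d\theta=n|K^\circ| .$$
By (i) with $p=1$,
$$|K^\circ|^{n+1}\le|B_2^n|^2\,|M|^{n-1}\big(1-c\,\A(M)^2\big).$$
Let $a$ be the minimum of $|K\triangle M'|/|K|$ over the homothetic copies $M'$ of $M$ with $|M'|=|K|$. The quantitative anisotropic isoperimetric inequality of Figalli, Maggi and Pratelli \cite{FMP} states that $\frac1n\int h_Kf_M\,d\theta\ge|M|^{\frac{n-1}n}|K|^{\frac1n}(1+ca^2)$. Hence
$$|K^\circ|^n\ge|M|^{n-1}|K|\,(1+ca^2).$$
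Dividing the two inequalities gives $|K||K^\circ|\le|B_2^n|^2\big(1-c(\A(M)^2+a^2)\big)$. Since $\A(K)\le a+\A(M)$, the proof is complete.
\end{proof}
\noindent
{\bf Remark.} The exponents in Theorem \ref{T:bodies} and Corollary \ref{C:BS} are optimal. Let $K_t$ have support function $1+tY$, where $Y$ is a nonzero spherical harmonic of degree $4$ and $t>0$ is small. To first order, ellipsoids near the ball involve only harmonics of degree at most $2$, so $\A(K_t)\ge ct$. On the other hand $V(K_t)=O(t)$, and the deficits in Corollary \ref{C:BS} are of order at most $t^2$, being smooth in $t$ and minimal at $t=0$.

\begin{thebibliography}{99}

\bibitem{AFP} {\sc L. Ambrosio, N. Fusco and D. Pallara}, {\em Functions of bounded variation and free discontinuity problems}, Oxford University Press, (2000).

\bibitem{AKM} {\sc S. Artstein-Avidan, B. Klartag and V. Milman}, {\em The Santal\'o point of a function, and a functional form of the Santal\'o inequality}, Mathematika 51, (2004), 33--48.

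\bibitem{AKSW} {\sc S. Artstein-Avidan, B. Klartag, C. Sch\"utt and E. Werner}, {\em Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality}, J. Funct. Anal. 262, (2012), 4181--4204.

\bibitem{BB} {\sc K. Ball and K. J. B\"or\"oczky}, {\em Stability of some versions of the Pr\'ekopa-Leindler inequality}, Monatsh. Math. 163, (2011), 1--14.

\bibitem{Barbour} {\sc A. D. Barbour}, {\em Stein's method for diffusion approximations}, Probab. Theory Related Fields 84, (1990), 297--322.

\bibitem{BE} {\sc G. Bianchi and H. Egnell}, {\em A note on the Sobolev inequality}, J. Funct. Anal. 100, (1991), 18--24.

\bibitem{Bor} {\sc K. J. B\"or\"oczky}, {\em Stability of the Blaschke-Santal\'o and the affine isoperimetric inequality}, Adv. Math. 225, (2010), 1914--1928.

\bibitem{BPS} {\sc K. J. B\"or\"oczky, K. Patsalos and C. Saroglou}, {\em On Ball's conjectured Santal\'o-type inequality}, arXiv:2602.20325, (2026).

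\bibitem{BGVV} {\sc S. Brazitikos, A. Giannopoulos, P. Valettas and B.-H. Vritsiou}, {\em Geometry of isotropic convex bodies}, Amer. Math. Soc., (2014).

\bibitem{CFGLSW} {\sc U. Caglar, M. Fradelizi, O. Gu\'edon, J. Lehec, C. Sch\"utt and E. Werner}, {\em Functional versions of $L_p$-affine surface area and entropy inequalities}, Int. Math. Res. Not., (2016), 1223--1250.

\bibitem{CKW} {\sc U. Caglar, A. V. Kolesnikov and E. Werner}, {\em Pinsker inequalities and related Monge-Amp\`ere equations for log concave functions}, Indiana Univ. Math. J. 71, (2022), arXiv:2005.07055.

\bibitem{CW} {\sc U. Caglar and E. Werner}, {\em Divergence for $s$-concave and log concave functions}, Adv. Math. 257, (2014), 219--247.

\bibitem{CWstab} {\sc U. Caglar and E. Werner}, {\em Stability results for some geometric inequalities and their functional versions}, arXiv:1312.4148.

\bibitem{CCY} {\sc A. Chau, J. Chen and Y. Yuan}, {\em Rigidity of entire self-shrinking solutions to curvature flows}, arXiv:1003.3246.

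\bibitem{CF} {\sc A. Colesanti and I. Fragal\`a}, {\em The first variation of the total mass of log-concave functions and related inequalities}, Adv. Math. 244, (2013), 708--749.

\bibitem{CK} {\sc D. Cordero-Erausquin and B. Klartag}, {\em Moment measures}, J. Funct. Anal. 268, (2015), 3834--3866.

\bibitem{DX} {\sc Q. Ding and Y. L. Xin}, {\em The rigidity theorems for Lagrangian self shrinkers}, arXiv:1112.2453.

\bibitem{FMP} {\sc A. Figalli, F. Maggi and A. Pratelli}, {\em A mass transportation approach to quantitative isoperimetric inequalities}, Invent. Math. 182, (2010), 167--211.

\bibitem{Gotze} {\sc F. G\"otze}, {\em On the rate of convergence in the multivariate CLT}, Ann. Probab. 19, (1991), 724--739.

\bibitem{Hall} {\sc H. P. Halldorsson}, {\em Self-similar solutions to the mean curvature flow in the Minkowski plane $\R^{1,1}$}, J. Reine Angew. Math. 704, (2015), 209--243.

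\bibitem{HOW} {\sc R. Huang, Q. Ou and W. Wang}, {\em On the entire self-shrinking solutions to Lagrangian mean curvature flow II}, arXiv:1904.07713.

\bibitem{HW} {\sc R. Huang and Z. Wang}, {\em On the entire self-shrinking solutions to Lagrangian mean curvature flow}, arXiv:0911.2849.

\bibitem{Hug} {\sc D. Hug}, {\em Contributions to affine surface area}, Manuscripta Math. 91, (1996), 283--301.

\bibitem{Ivaki} {\sc M. N. Ivaki}, {\em On the stability of the $L_p$-curvature}, arXiv:2208.12002.

\bibitem{Lutwak} {\sc E. Lutwak}, {\em The Brunn-Minkowski-Firey theory II: Affine and geominimal surface areas}, Adv. Math. 118, (1996), 244--294.

\bibitem{McCann} {\sc R. J. McCann}, {\em A convexity principle for interacting gases}, Adv. Math. 128, (1997), 153--179.

\bibitem{Petty} {\sc C. Petty}, {\em Affine isoperimetric problems}, Ann. New York Acad. Sci. 440, (1985), 113--127.

\bibitem{RW} {\sc R. T. Rockafellar and R. J.-B. Wets}, {\em Variational analysis}, Springer, (1998).

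\bibitem{Rotem} {\sc L. Rotem}, {\em The anisotropic total variation and surface area measures}, arXiv:2206.13146.

\bibitem{Werner} {\sc E. Werner}, {\em R\'enyi divergence and $L_p$-affine surface area for convex bodies}, Adv. Math. 230, (2012), 1040--1059.

\bibitem{WY} {\sc E. Werner and D. Ye}, {\em New $L_p$-affine isoperimetric inequalities}, Adv. Math. 218, (2008), 762--780.

\end{thebibliography}
\end{document}
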